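# Affine Programs: Exponential Invariants and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongest polynomial invariant of an affine program is computable. However, a loop that increments one variable and doubles another satisfies no polynomial equation at all, only an exponential one.

Our main result is an algorithm that computes the strongest *exponential* invariant of an affine program. This is the smallest set that contains the reachable states and is defined by equations in addition, multiplication and exponentiation, with arbitrary real coefficients and arbitrary nesting. The program may have any nondeterministic control flow and singular updates. The algorithm needs no template and depends on no conjecture. Its basis is a flattening theorem: one can compute finitely many path schemes without nested loops such that every analytic, o-minimally definable equation that holds along these schemes holds on all runs.

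We give two applications. First, we compute the strongest algebraic and exponential invariants of non-linear programs in which some variables have affine updates and the others have monomial updates. Second, we decide whether a nested exponential identity with positive constant bases and integer exponents is an invariant. This problem becomes undecidable if the base $-1$ is allowed.

## 1 Introduction

An invariant generator is *complete* for a class of properties if it finds everything that the class can express about the reachable states of a program. Few complete generators exist, and the standard setting for them is that of affine programs, which have nondeterministic branching and affine assignments. Karr [18] computed all affine equations that hold in such a program. Müller-Olm and Seidl [24] computed all polynomial equations up to a given degree, and Hrushovski, Ouaknine, Pouly and Worrell [16] removed the degree bound. Ait El Manssour, Kenison, Shirmohammadi and Varonka [1] then solved the case of a single linear loop in polynomial space.

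There are two ways to go further: richer invariants and richer programs. Both meet obstacles. The existence of a polyhedral invariant proving safety is undecidable for programs with linear guards [26]. Strongest algebraic invariants are uncomputable for polynomial programs [16], and Skolem-hard for a single polynomial update [25]. For this reason, [1] regards linear updates as a plausible limit for complete procedures.

This paper makes progress in both directions. Consider the following affine program.

```
(x, y, z) ← (0, 0, 1)
while (*) do (y, z) ← (y + 1, 2z)
while (*) do (x, y) ← (x + 1, 2y)
```
*Figure 1. An affine program with no polynomial invariant on exit.*

No nonzero polynomial vanishes on its exit states, so the strongest algebraic invariant says nothing. Nevertheless, every exit state satisfies
$$z=2^{\,y\cdot 2^{-x}},$$
and the nested exponentiation cannot be avoided (Example 5.1). We show that all equations of this kind can be found automatically. Precise definitions are given in Section 2.

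**Theorem 1.1.** *Let $\mathcal O_q$ be the set of states reachable at location $q$ of an affine program with $d$ variables. There is a smallest exponential variety containing $\mathcal O_q$, and a finite set of explicit terms defining it is computable. These terms have depth at most $d$.*

The algorithm of [16] repeatedly computes and compares Zariski closures. This is not an option for exponential equations, whose solvability over the reals is known to be decidable only under Schanuel's conjecture [22]. We instead construct a finite set of path schemes whose sufficiency is proved in advance, using no test other than the rank of a matrix. We then determine all exponential relations along each scheme.

**Applications in Non-Linear Programs and Invariant Verification.** Exponential invariants also give access to programs that cannot be linearised. Figure 2 abstracts the square-and-multiply algorithm. Its values grow doubly exponentially, so it lies outside the solvable classes of [10, 17, 28].

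```
(a, p, y, z) ← (0, 1, 3, 1)
while (*) do
    if (*) then (a, z) ← (a + p, z·y)
    (p, y) ← (2p, y·y)
```
*Figure 2. An affine-monomial program, with invariant $y=3^p\wedge z=3^a$.*

**Theorem 1.2.** *The strongest algebraic invariant and the strongest exponential invariant of an affine-monomial program are computable.*

Our second application is to decide whether a given exponential identity is an invariant. Table 1 summarises the results. They concern computability only, and we prove no complexity bound.

| Problem | Affine programs | Affine-monomial programs |
|---|---|---|
| Strongest algebraic invariant | computable [16] | **computable** |
| Strongest exponential invariant | **computable** | **computable** |
| Verification: positive bases, integer exponents | **decidable** | **decidable** |
| Verification: base $-1$ allowed | undecidable | undecidable |

*Table 1. Summary of results. The main new results are in bold.*

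## 2 Overview of Main Results

We write $\overline{\mathbb Q}$ for the algebraic numbers, $\mathbb K=\overline{\mathbb Q}\cap\mathbb R$, and $\mathbb T$ for the complex unit circle. The classical theorems that we use are stated in Appendix A.

**Programs.** A *program* is a finite directed graph of *locations*, with an initial location, an initial state in $\mathbb Q^d$, and an update on each edge. A *run* is a path from the initial location. The set $\mathcal O_q\subseteq\mathbb Q^d$ consists of the states produced by runs ending at $q$.

A program is *affine* if every update has the form $\boldsymbol x\leftarrow A\boldsymbol x+\boldsymbol b$ with rational coefficients. It is *affine-monomial* if its variables split into two groups $\boldsymbol x,\boldsymbol y$ and every update has the form
$$\boldsymbol x\leftarrow A\boldsymbol x+\boldsymbol b,\qquad y_i\leftarrow c_i\prod_j y_j^{a_{ij}}\qquad(c_i\in\mathbb Q,\ a_{ij}\in\mathbb N).$$
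The two groups are coupled through the control flow.

**Exponential Invariants.** The *exponential functions* on $\mathbb R^d$ form the smallest ring that contains the real polynomials and is closed under $f\mapsto e^f$. An *exponential variety* is the common zero set of finitely many of them.

The *exponential closure* of a set $X$ is the common zero set of all exponential functions that vanish on $X$. It commutes with finite unions. The *strongest exponential invariant* at $q$ is the exponential closure of $\mathcal O_q$. These closures form an inductive family, since an exponential function composed with an update is again exponential. The *strongest algebraic invariant* is defined in the same way with polynomials.

An *explicit term* is built from variables and constants in $\mathbb K$ using $+$, $\times$ and $\sigma\mapsto c^\sigma$ with $c\in\mathbb K_{>0}$. Its *depth* is the nesting depth of exponentiation.

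**Tame Functions.** An expansion of the real field is *o-minimal* if every definable subset of $\mathbb R$ is a finite union of points and intervals. The real exponential field $\mathbb R_{\exp}$ is o-minimal [30]. Throughout, $\mathfrak R$ is an arbitrary o-minimal expansion of $\mathbb R_{\exp}$, and *definable* means definable in $\mathfrak R$ with parameters.

A function $\mathbb R^d\to\mathbb R$ is *tame* if it is real-analytic and definable. Every exponential function is tame, and so is $(1+x^2)^y$. For a suitable $\mathfrak R$, so are $\arctan x$ and $\operatorname{erf}x$. The function $\sin x$ is never tame.

### 2.1 Flattening

A *path scheme* is an expression $u_0v_1^+u_1\cdots v_k^+u_k$ in which the $u_i,v_i$ are sequences of edges. It denotes the set of sequences $u_0v_1^{n_1}u_1\cdots v_k^{n_k}u_k$ with all $n_i\ge1$.

**Theorem 2.1.** *Given an affine program and a location $q$, one can compute finitely many path schemes, consisting of runs that end at $q$, with the following property. Every tame function that vanishes on the states produced by these schemes vanishes on $\mathcal O_q$. The schemes do not depend on $\mathfrak R$.*

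The schemes need not produce every reachable state. They form one test set for all tame equations at once.

**Related Work: Closures of Matrix Monoids.** For polynomial equations, our argument follows the plan of [16]: descend on the rank, split a product along strongly connected components, and reduce to a group. The group case borrows ascending chains of irreducible sets from [11, 16] and Schreier generators from [27]. Rank-stable factors are also central in [3, 14]. What is new is that we work with actual paths and their analytic parametrisations, and never compute a closure.

Almagor, Chistikov, Ouaknine and Worrell [4] introduced o-minimal invariants for a single linear loop. Our parametrisation of one loop extends their trajectory cone to all real times, and Lemma 3.1 is a variant of their minimality theorem. Path schemes are standard in acceleration [6], and they appear in the termination arguments of [17, 28] for polynomial invariants of restricted programs.

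### 2.2 Exponential Invariant Generation

An explicit term is *admissible* at $q$ if, for each of its subterms $c^\sigma$, the exponent $\sigma$ takes integer values on $\mathcal O_q$. Polynomials are always admissible. Terms of any depth are admissible when the program and the term use only natural numbers as constants and bases. In general we treat admissibility as a promise.

Theorems 1.1 and 1.2 both follow from the next result.

**Theorem 2.2.** *Given an affine program, a location $q$ and admissible terms $\tau=(\tau_1,\dots,\tau_h)$, one can compute*

1. *generators of the ideal of polynomials that vanish on $\tau(\mathcal O_q)$, and*
2. *finitely many explicit terms that define the exponential closure of $\tau(\mathcal O_q)$.*

Admissibility restricts only the observed terms $\tau$. The closure in part 2 is taken with respect to all exponential functions.

**Related Work: Invariant Generation.** Kincaid et al. generate invariants with exponentials for general programs, without a completeness guarantee [20], and study exponential closed forms of single linear loops [19]. Complete procedures for polynomial invariants of non-linear programs are known for solvable classes [10, 17, 28] and for groups of automorphisms of the plane [21]. To our knowledge, no earlier procedure is complete for exponential equations in branching programs, or for polynomial equations in affine-monomial programs.

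The use of value distribution theory to analyse exponential identities is due to Henson and Rubel [15]. The layer-by-layer construction in Section 4.3 adapts van den Dries's construction of free exponential rings [12].

### 2.3 Invariant Verification

A function $f$ *holds at $q$* if it vanishes on $\mathcal O_q$.

**Proposition 2.3.**

1. *It is decidable whether an admissible term holds at a location of an affine-monomial program.*
2. *Assume Schanuel's conjecture. Then it is decidable whether an analytic function on $\mathbb R^d$, given by a formula of $\mathbb R_{\exp}$, holds at a location of an affine program. It is also decidable whether the strongest exponential invariant avoids a given semialgebraic set.*
3. *For affine programs over $\mathbb Z$, it is undecidable whether $(-1)^{2^{x^2}}-1$ holds at a location. The same is true for a fixed $C^\infty$ function definable in $\mathbb R_{\exp}$.*

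**Related Work: Invariant Verification.** For integer programs and terms of depth one with integer polynomial exponents, part 1 also follows from the zeroness test for polynomial automata [7]: the exponentials can be stored in finitely many extra variables with monomial updates. That reduction does not extend to nested terms, and it does not generate invariants.

## 3 Tame Closure of Matrix Monoids

Fix a finite set of rational $d\times d$ matrices, and let $\mathcal M$ be the monoid that they generate. In Sections 3.1–3.3, $d$ denotes the size of these matrices.

For $X\subseteq\mathbb R^{d\times d}$, let $[X]$ be the common zero set of the tame functions that vanish on $X$. Products of tame functions are tame, so this closure commutes with finite unions. Fixing one argument of a matrix product at a time gives
$$[X]\,[Y]\subseteq[XY],\qquad\text{and hence}\qquad [XY]=\big[\,[X][Y]\,\big].\tag{1}$$

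### 3.1 Schemes and Their Parametrisations

A matrix $V$ is *rank-stable* if $\operatorname{rk}V=\operatorname{rk}V^2$. It is then invertible on its image and zero on a complement, so $V^n$ makes sense for all $n\in\mathbb Z$. In particular, $V^0$ is the projection onto $\operatorname{im}V$ along $\ker V$.

A rational matrix is *clean* if it is rank-stable and the phases $\lambda/|\lambda|$ of its nonzero eigenvalues generate a torsion-free group. Every rational matrix has a clean power. Indeed, any exponent that is at least $d$ and divisible by the order of the torsion subgroup of the phases will do.

Let $V$ be clean. Compute a basis $\omega=(\omega_1,\dots,\omega_m)$ of its group of phases, and write $\lambda=|\lambda|\,\omega^{a_\lambda}$ with $a_\lambda\in\mathbb Z^m$. The Jordan form gives matrix polynomials $Q_\lambda$ over $\overline{\mathbb Q}$ with $V^n=\sum_{\lambda\ne0}\lambda^nQ_\lambda(n)$ for all $n\in\mathbb Z$. Define
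$$\Phi_V(t,z)=\sum_{\lambda\neq0}|\lambda|^t\,z^{a_\lambda}\,Q_\lambda(t)\qquad(t\in\mathbb R,\ z\in\mathbb T^m).$$
This map is real-valued, because the summands for $\lambda$ and $\bar\lambda$ are conjugate. It is analytic and definable, and $\Phi_V(n,\omega^n)=V^n$ for all $n\in\mathbb Z$.

**Lemma 3.1.** *Let $F:\mathbb R\times\mathbb T^m\to\mathbb R$ be analytic and definable. If $F(n,\omega^n)=0$ for all $n\ge1$, then $F=0$.*

*Proof.* Suppose that $F\ne0$. The definable set
$$Z=\{(s,z): s>0,\ F(1/s,z)=0\}$$
is nonempty. By analyticity it has empty interior in $(0,\infty)\times\mathbb T^m$, so $\dim Z\le m$. By Kronecker's theorem, every tail of $(\omega^n)_n$ is dense in $\mathbb T^m$. Hence the frontier of $Z$ contains $\{0\}\times\mathbb T^m$, which has dimension $m$. This contradicts the frontier inequality (A1). ∎

A *scheme* is an expression
$$S=U_0V_1^+U_1\cdots V_k^+U_k$$
with rational matrices $U_i$ and clean matrices $V_i$, where $k=0$ is allowed. We identify it with the set of its values for exponents $n_i\ge1$. It is *over $\mathcal M$* if all $U_i,V_i$ are given as products of generators. Products of schemes are schemes.

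The scheme $S$ has the connected parameter space $P_S=\prod_i(\mathbb R\times\mathbb T^{m_i})$ and the parametrisation
$$\Phi_S=U_0\Phi_{V_1}U_1\cdots\Phi_{V_k}U_k.$$
The points of $P_S$ that correspond to exponents $n_i\ge1$ are its *integer points*.

**Lemma 3.2.** *Let $S$ be a scheme.*

1. *An analytic definable function on $P_S$ that vanishes at all integer points is zero. In particular, $S\subseteq\Phi_S(P_S)\subseteq[S]$.*
2. *Let $F_1,\dots,F_j$ be nonzero analytic definable functions on $P_S$. The values of $\Phi_S$ at the integer points where no $F_i$ vanishes have closure $[S]$.*

*Proof.* For part 1, apply Lemma 3.1 to one factor of $P_S$ at a time. For part 2, let $f$ be a tame function that vanishes on the stated values. By part 1, $(f\circ\Phi_S)F_1\cdots F_j=0$. Analytic functions on a connected manifold form an integral domain, so $f\circ\Phi_S=0$. ∎

The *rank* of $S$ is the largest rank of its elements. Minors are polynomials, so no element of $[S]$ has larger rank. The rank is computable: each minor of $\Phi_S$ is an explicit $\overline{\mathbb Q}$-linear combination of the linearly independent functions $t^a\rho_1^{t_1}\cdots\rho_k^{t_k}z^c$ with $\rho_i\in\mathbb K_{>0}$. An integer point at which finitely many nonzero minors are all nonzero can be found by search.

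Let $\dim S\le d^2$ be the largest rank of the differential of $\Phi_S$. We never need to compute this number.

**Lemma 3.3.** *Let $S,T$ be schemes. Suppose that $\Phi_T$ takes a value $E$ such that $XE=X$ for all $X\in S$. Then $[S]\subseteq[ST]$ and $\dim S\le\dim ST$. If the dimensions are equal, then $[S]=[ST]$.*

*Proof.* Let $\Phi_T(p_0)=E$. The linear condition $XE=X$ extends to $[S]$, so $\Phi_{ST}(p,p_0)=\Phi_S(p)$ for all $p$. This gives the first two assertions.

Suppose that both dimensions equal $\delta$, and choose $p$ at which the differential of $\Phi_S$ has rank $\delta$. Then $\Phi_{ST}$ has constant rank $\delta$ near $(p,p_0)$. So it maps a neighbourhood of this point onto a $\delta$-dimensional submanifold $W$, and the image of $\Phi_S$ contains a neighbourhood of $\Phi_S(p)$ in $W$.

A tame function $f$ that vanishes on $S$ vanishes on the image of $\Phi_S$. Thus $f\circ\Phi_{ST}$ vanishes near $(p,p_0)$, and hence everywhere. ∎

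### 3.2 Covering a Group

We say that a finite set of schemes *covers* $X$ if the union of their closures contains $X$.

Let $E$ be a rational idempotent of rank $r\ge1$. The matrices of rank $r$ in $E\,\mathbb Q^{d\times d}E$ form a group $H\cong\mathrm{GL}_r(\mathbb Q)$ with identity $E$. Inverses in this subsection are taken in $H$.

**Proposition 3.4.** *Let $B_1,\dots,B_s\subseteq E\,\mathbb Q^{d\times d}E$ be schemes over $\mathcal M$ of rank $r$, and let $\Gamma$ be the subgroup of $H$ generated by $\bigcup_i(B_i\cap H)$. One can compute finitely many schemes over $\mathcal M$ that cover $\Gamma$.*

*Proof.* Choose $g_i\in B_i\cap H$, and let $\Gamma_1$ be the group that they generate.

*A subgroup with clean squares.* Fix a rational basis of $\operatorname{im}E$, and an odd prime $p$ that divides no denominator of the $g_i^{\pm1}$ in this basis. Let $N\subseteq\Gamma_1$ be the kernel of reduction modulo $p$, and let $\nu$ be its index.

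Extend $|\cdot|_p$ to $\overline{\mathbb Q}$. The nonzero eigenvalues of any $\gamma\in N$ lie in the group $\{\lambda:|\lambda-1|_p\le1/p\}$, which is torsion-free since $p$ is odd. So do their complex conjugates, as these are also eigenvalues. The phases of $\gamma^2$ are the numbers $\lambda/\bar\lambda$. Hence $\gamma^2$ is clean for every $\gamma\in N$.

Compute coset representatives $w$ for $N$ that are products of the $g_i$, using the empty product for $N$ itself. By Schreier's lemma, $N$ is generated by the elements $wg_i\tilde w^{-1}$, where $\tilde w$ represents the coset of $wg_i$. We have
$$wg_i\tilde w^{-1}=(wg_i\tilde w^{\nu-1})(\tilde w^{\nu})^{-1},$$
and both brackets lie in $N$. We therefore obtain generators $\gamma_1,\dots,\gamma_n$ of $N$ that are nonempty products of the $g_i$.

*An ascending chain.* Let $g_i^-$ be the scheme $g_i^{2\nu-1}(g_i^{2\nu})^+$. Its parametrisation takes the value $g_i^{-1}$. Define
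$$D_0=\prod_j(\gamma_j^2)^+\ \prod_{j<l}\big((\gamma_j\gamma_l)^2\big)^+\ \prod_i\big(B_i\,g_i^-\big),$$
$$D_{j+1}=D_j\,D_j\,\prod_i\big(g_i\,D_j\,g_i^-\big)\big(g_i^-\,D_j\,g_i\big).$$
These are schemes over $\mathcal M$, contained in $E\,\mathbb Q^{d\times d}E$. The parametrisation of each displayed factor takes the value $E$.

By Lemma 3.3, the closures $[D_j]$ increase, and $[D_j]=[D_{j+1}]$ for some $j\le d^2$. By (1), $[D_{j+1}]$ is obtained from $[D_j]$ by a rule that does not depend on $j$. So the chain is constant from that point on. Put $D=D_{d^2}$.

Evaluate all but one or two factors of $D_{d^2+1}$ at $E$. Together with (1), this gives
$$[D][D]\subseteq[D],\qquad g_i^{\pm1}[D]\,g_i^{\mp1}\subseteq[D].$$
Thus $K=[D]\cap H$ is a monoid normalised by $\Gamma_1$. It is a group. Indeed, if $g\in K$ and $g^l$ is clean with $l\ge2$, then $g^{-1}$ is a value of the parametrisation of $g^{l-1}(g^l)^+$. This scheme is contained in $[D]$, so $g^{-1}\in[D]$ by Lemma 3.2.

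*Finitely many cosets.* Evaluating all but one factor of $D_0$ at $E$ shows that $K$ contains $\gamma_j^2$, $(\gamma_j\gamma_l)^2$, and $xg_i^{-1}$ for every $x\in B_i\cap H$. Hence $\Gamma\subseteq\Gamma_1K$, and in $\Gamma_1K/K$ the images of the $\gamma_j$ commute and have order at most two. Therefore the schemes
$$w\,\gamma_{j_1}\cdots\gamma_{j_l}\,D\qquad(l\ge0,\ j_1<\dots<j_l)$$
cover $\Gamma$. ∎

### 3.3 Descending on the Rank

We use two facts from linear algebra.

First, if $x_1,\dots,x_l$ and all consecutive products $x_ix_{i+1}$ have rank $r$, then $x_1\cdots x_l$ has rank $r$. This follows by induction from the Frobenius inequality
$$\operatorname{rk}xy+\operatorname{rk}yz\le\operatorname{rk}y+\operatorname{rk}xyz.$$
By Lemma 3.2(2), the same statement holds for schemes.

Second, if $x$ has rank $r$ and $h=uxv$ lies in a group $H$ of rank $r$ as above, then
$$x=xv\,h^{-1}\,ux.\tag{2}$$
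To see this, write $x=FF'$, where $F$ is $d\times r$ and $F'$ is $r\times d$. Then $uF$ is injective and $F'v$ is surjective. So $hh^{-1}h=h$ gives $F'vh^{-1}uF=I_r$, and (2) follows.

**Proposition 3.5.** *Let $\mathcal A$ be a finite set of schemes over $\mathcal M$, all of rank $r\ge1$. One can compute finitely many schemes over $\mathcal M$ that together cover every product $A_1\cdots A_l$ of rank $r$ with $A_i\in\mathcal A$.*

*Proof.* Form the graph on $\mathcal A$ with an edge $A\to B$ whenever $AB$ has rank $r$. The products of rank $r$ correspond to walks. Each walk splits into at most $|\mathcal A|$ segments, each within one strongly connected component. By (1), it suffices to cover the walks within one component $\mathcal C$. If $\mathcal C$ has no cycle, its only vertex does this.

Otherwise take a closed walk $O\to O_1\to\dots\to O_m\to O$ in $\mathcal C$ with $m\ge1$. By Lemma 3.2(2), we can find $x\in O$ and $y\in O_1\cdots O_m$ such that both $xy$ and $yx$ have rank $r$. Put $o=xy$. Then $o^2$, $ox$ and $yo$ have rank $r$. So $o$ is rank-stable, and it lies in the group $H$ with identity $E=o^0$. Moreover, if $o$ is added to the graph as a new vertex, there are edges $o\to O$ and $O_m\to o$.

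Each $A\in\mathcal C$ therefore lies on a closed walk through $o$. Choosing an element of rank $r$ in the product along this walk gives $u_A\in o\mathcal M$ and $v_A\in\mathcal Mo$ such that $u_AAv_A$ has rank $r$.

Consider the schemes $u_AAv_A$ and $u_AABv_B$ with $A,B\in\mathcal C$. They are contained in $E\,\mathbb Q^{d\times d}E$. Apply Proposition 3.4 to those that have rank $r$. We obtain a group $\Gamma$ and a finite set $\mathcal T$ of schemes that covers it.

Now let $A_1,\dots,A_l$ be a walk in $\mathcal C$, and abbreviate $u_i=u_{A_i}$ and $v_i=v_{A_i}$. Choose $x_i\in A_i$ such that $x_1\cdots x_l$ and all $h_i=u_ix_iv_i$ have rank $r$. By Lemma 3.2(2), the products arising from such choices have closure $[A_1\cdots A_l]$. Applying (2) to each $x_i$ gives
$$x_1\cdots x_l=x_1v_1\cdot\Big(h_1^{-1}\,(u_1x_1x_2v_2)\,h_2^{-1}\cdots(u_{l-1}x_{l-1}x_lv_l)\,h_l^{-1}\Big)\cdot u_lx_l .$$
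Every factor inside the large bracket has rank $r$, since the whole product does. So the bracket lies in $\Gamma$. It follows that the schemes
$$A\,v_A\,T\,u_B\,B\qquad(A,B\in\mathcal C,\ T\in\mathcal T)$$
cover all walks in $\mathcal C$. ∎

**Theorem 3.6.** *One can compute finitely many schemes over $\mathcal M$ that cover $\mathcal M$. They do not depend on $\mathfrak R$.*

*Proof.* For $r=d+1,d,\dots,0$ we construct a finite set $\mathcal S_r$ of schemes over $\mathcal M$ that covers the identity $I$ and all elements of $\mathcal M$ of rank at least $r$. Start with $\mathcal S_{d+1}=\{I\}$.

Suppose that $\mathcal S_{r+1}$ is given, and let $Z$ be the union of the closures of its schemes. Let $\mathcal A$ consist of those schemes $SG$, with $S\in\mathcal S_{r+1}$ and $G$ a generator, that have rank exactly $r$.

Let $X\in\mathcal M$ have rank $r$, and write it as a product of generators. Repeatedly cut off the shortest prefix whose product is not in $Z$. This gives
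$$X=X_1\cdots X_l\,X',\qquad X'\in Z,\quad X_i\in ZG_i\setminus Z,$$
where the $G_i$ are generators. Thus $X_i\in[SG_i]$ for some $S\in\mathcal S_{r+1}$.

We claim that $SG_i\in\mathcal A$. Its rank is at least $\operatorname{rk}X_i\ge r$. Suppose that its rank exceeded $r$. Its elements of rank greater than $r$ belong to $\mathcal M$, and hence to $Z$. By Lemma 3.2(2) they have closure $[SG_i]$, so $X_i\in Z$, a contradiction.

If $l=0$, then $X\in Z$. Otherwise $X_1\cdots X_l\in[A_1\cdots A_l]$ for some $A_i\in\mathcal A$, and this product of schemes has rank $r$. For $r\ge1$, let $\mathcal T$ be given by Proposition 3.5, and put
$$\mathcal S_r=\mathcal S_{r+1}\cup\{TS:T\in\mathcal T,\ S\in\mathcal S_{r+1}\}.$$
For $r=0$, put $\mathcal S_0=\mathcal S_1\cup\mathcal A$. This suffices because $X=0=X_1$ when $l\geq1$.

No step of the construction refers to $\mathfrak R$. ∎

### 3.4 From Monoids to Programs

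*Proof of Theorem 2.1.* We use the block encoding of [16]. Take one block of $d+1$ coordinates for each location. Encode state $\boldsymbol x$ at location $q$ by placing $(\boldsymbol x,1)$ in block $q$ and zero elsewhere. Each edge then acts by a rational matrix, which annihilates the encodings of states at locations other than its source. Let $\mathcal M$ be generated by these matrices.

For a matrix $X$, let $(\chi(X),\iota(X))$ be block $q$ of the image of the initial encoding under $X$. Both $\chi$ and $\iota$ are linear in $X$. If $X$ comes from a run ending at $q$, then $\iota(X)=1$ and $\chi(X)$ is the state produced. For every other sequence of edges, $\iota(X)=0$.

Apply Theorem 3.6. On each resulting scheme we have $\iota(\iota-1)=0$, so $\iota$ is constant there by Lemma 3.2(2). Keep the schemes with $\iota=1$. Read from right to left, they are path schemes consisting of runs that end at $q$.

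If a tame function $f$ vanishes on the states that they produce, then $\iota\cdot(f\circ\chi)$ vanishes on all the schemes, and hence on $\mathcal M$. Thus $f$ vanishes on $\mathcal O_q$. ∎

Each retained scheme $S$ comes with the map $\varphi_S=\chi\circ\Phi_S:P_S\to\mathbb R^d$, which sends integer points into $\mathcal O_q$. By Lemma 3.2(1), for every tame $f$,
$$f\text{ vanishes on }\mathcal O_q\iff f\circ\varphi_S=0\text{ for every retained }S.\tag{3}$$

## 4 Computing the Strongest Exponential Invariant

Fix admissible terms $\tau$ and one retained scheme. Write its parameter space as $P=\mathbb R^k\times\mathbb T^m$, with coordinates $(t,z)$. Let $\varphi$ be its map, and put $\psi=\tau\circ\varphi:P\to\mathbb R^h$. By (3), our task is to find the polynomial and exponential functions that vanish on $\psi(P)$.

### 4.1 A Normal Form

Let $\mathcal B$ be the smallest ring of functions on $P$ that contains the real constants, the $t_i$, and the real and imaginary parts of the $z_j$, and is closed under $f\mapsto e^f$. Its members are real-valued, analytic and definable. They include the components of $\varphi$ and $\psi$.

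**Lemma 4.1.** *If $f_1,\dots,f_n\in\mathcal B$ have pairwise nonconstant differences, then $e^{f_1},\dots,e^{f_n}$ are linearly independent over $\mathbb C[t,z^{\pm1}]$.*

*Proof.* Substitute $z_j=e^{\mathrm i\theta_j}$. Every member of $\mathcal B$ then extends to an entire function of $(t,\theta)$. A linear relation takes the form
$$\sum_{j,a}p_{j,a}(t)\,e^{f_j+\mathrm i\,a\cdot\theta}=0$$
with polynomials $p_{j,a}$. The exponents have pairwise nonconstant differences, as one sees from their real and imaginary parts at real points. Restrict to a complex line on which these differences stay nonconstant and the nonzero $p_{j,a}$ stay nonzero. Borel's theorem (A5) shows that all $p_{j,a}$ are zero. ∎

The moduli of the nonzero eigenvalues of the loops of the scheme, together with the bases occurring in $\tau$, generate a subgroup of $\mathbb K_{>0}$. Compute a basis $\beta_1,\dots,\beta_s$ of this group.

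**Lemma 4.2.** *One can compute a basis $\eta_1,\dots,\eta_\rho$ of an additive subgroup $Y\subseteq\mathcal B$ such that the ring of functions*
$$\mathcal L=\overline{\mathbb Q}\big[\,t,\ z^{\pm1},\ \beta_l^{\pm\eta_j}\ (l\le s,\ j\le\rho)\,\big]$$
*has the following properties.*

1. *The monomials in the displayed generators are linearly independent over $\mathbb C$.*
2. *The $\eta_j$ and the components of $\psi$ lie in $\mathcal L$, with computable expressions.*

*If $\tau$ contains no exponentiation, then $Y$ is generated by the functions $t_i-1$.*

*Proof.* Let $\pi$ be the integer point with all exponents equal to $1$. We keep $Y$ finitely generated, and we ensure that its members vanish at $\pi$ and take integer values at integer points.

These conditions imply property 1. Suppose that $\sum_l\zeta_l\log\beta_l$ is constant, with $\zeta_l\in Y$. Evaluation at $\pi$ shows that the constant is zero. At each integer point, the multiplicative independence of the $\beta_l$ forces all $\zeta_l$ to vanish. Hence $\zeta_l=0$ by Lemma 3.2(1). So distinct monomials in the $\beta_l^{\pm\eta_j}$ have exponents with nonconstant differences, and Lemma 4.1 applies.

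Start with $Y$ generated by the $t_i-1$. Then the components of $\varphi$ lie in $\mathcal L$. Process the subterms $c^\sigma$ of $\tau$, innermost first. At each stage $\sigma\circ\varphi$ is already an explicit element of $\mathcal L$. Put
$$\eta=\sigma\circ\varphi-\sigma(\varphi(\pi)).$$
By admissibility, $\sigma(\varphi(\pi))$ is an integer and $\eta$ satisfies our conditions.

By property 1, comparing coefficients yields all integer linear relations among $\eta,\eta_1,\dots,\eta_\rho$. So we can compute a basis of $Y+\mathbb Z\eta$, and we replace $Y$ by this group. The old generators of $\mathcal L$ are monomials in the new ones. Finally, $c^{\sigma\circ\varphi}=c^{\sigma(\varphi(\pi))}c^\eta$ is an algebraic multiple of a monomial. ∎

Thus $\mathcal L$ is an explicit Laurent polynomial ring, in which the $t_i$ occur with nonnegative powers. Gröbner basis methods (A6) apply to it.

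### 4.2 The Algorithm

The idea is to find the exponents in $Y$ that can be recovered from the observed values, and to exponentiate them. Doing so may make further exponents recoverable, so we iterate.

We maintain a finite list $\mathcal G$ of explicit terms in $h$ variables, such that $g\circ\psi\in\mathcal L$ for each $g\in\mathcal G$. Let $R$ denote the $\mathbb K$-algebra generated by these functions $g\circ\psi$.

1. Let $\mathcal G$ consist of the $h$ variables, and let $C=0$.
2. Compute $C'=Y\cap R$. If $C'=C$, go to step 4.
3. For each $\eta$ in a basis of $C'$, find a polynomial $\sigma_\eta$ over $\mathbb K$ in the members of $\mathcal G$ with $\eta=\sigma_\eta\circ\psi$. Add all terms $\beta_l^{\pm\sigma_\eta}$ to $\mathcal G$. Set $C=C'$ and return to step 2.
4. Compute generators of the ideal of polynomial relations over $\mathbb K$ among the functions $g\circ\psi$. Substitute the terms $g$ into these polynomials, and output the resulting terms.

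Each step is effective. By (A6), membership of $\sum_j n_j\eta_j$ in $\overline{\mathbb Q}R$ is a computable system of linear equations in the integers $n_j$, and for each solution we obtain a polynomial expression. All functions involved are real-valued, so taking real parts of coefficients gives an expression over $\mathbb K$. Likewise, the real and imaginary parts of generators for the relations over $\overline{\mathbb Q}$ generate the relations over $\mathbb K$.

The group $Y\cap R$ is saturated in $Y$, because $R$ is a $\mathbb Q$-vector space. Its rank therefore increases whenever it changes, and step 3 is executed at most $\rho$ times.

### 4.3 Correctness

**Proposition 4.3.** *The real zero set of the output is the exponential closure of $\psi(P)$.*

*Proof.* The output terms vanish on $\psi(P)$ by construction. Conversely, let $\xi\in\mathbb R^h$ be a common zero of these terms. We must show that $f(\xi)=0$ for every exponential function $f$ with $f\circ\psi=0$. To do so, we extend evaluation at $\xi$ to a homomorphism that commutes with exponentiation.

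Let $R$ and $C=Y\cap R$ have their final values. Let $\mathcal L'$ be the $\mathbb K$-algebra of real-valued elements of $\mathcal L$. Elements of $\mathcal L'$ that are linearly independent over $\mathbb K$ remain so over $\overline{\mathbb Q}$, as one sees by taking real and imaginary parts. By Lemma 4.2(1), they remain so over $\mathbb C$. Hence the real span of $\mathcal L'$ is $\mathbb R\otimes_{\mathbb K}\mathcal L'$, and the real span of $R$ is
$$A_0=\mathbb R\otimes_{\mathbb K}R.$$
Since $\xi$ is a zero of the output, the assignment $g\circ\psi\mapsto g(\xi)$ for $g\in\mathcal G$ defines an $\mathbb R$-algebra homomorphism $\epsilon_0:A_0\to\mathbb R$.

Define the additive groups
$$\Lambda_Y=\mathbb R+\sum_lY\log\beta_l,\qquad \Lambda_C=\mathbb R+\sum_lC\log\beta_l.$$
For $\eta$ in the chosen basis of $C$ we have $\epsilon_0(\eta)=\sigma_\eta(\xi)$ and $\epsilon_0(\beta_l^{\pm\eta})=\beta_l^{\pm\sigma_\eta(\xi)}$. Therefore
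$$u\in A_0,\qquad e^u\in A_0,\qquad \epsilon_0(e^u)=e^{\epsilon_0(u)}\qquad\text{for all }u\in\Lambda_C.\tag{4}$$

Let $A_{j+1}$ be the $A_0$-linear span of $\{e^u:u\in A_j\}$. Then $A_0\subseteq A_1\subseteq\cdots$ are subrings of $\mathcal B$, and their union is closed under exponentiation.

**Claim 4.4.** *For every $j\ge0$:*

- *(a) $A_j\cap\Lambda_Y=\Lambda_C$;*
- *(b) if $u_1,\dots,u_n\in A_j$ are distinct modulo $\Lambda_C$, then $e^{u_1},\dots,e^{u_n}$ are linearly independent over $\mathbb C\mathcal L$.*

*Proof of the claim.* We first prove (a) for $j=0$. Suppose that $\sum_l\zeta_l\log\beta_l\in A_0$ with $\zeta_l\in Y\subseteq\mathcal L'$. Then $\sum_l\log\beta_l\otimes\zeta_l$ is zero in $\mathbb R\otimes_{\mathbb K}(\mathcal L'/R)$. By Baker's theorem (A4), the numbers $\log\beta_l$ are linearly independent over $\mathbb K$. So each $\zeta_l$ lies in $Y\cap R=C$.

Next, (a) implies (b) for the same $j$. By (a), the $u_i$ are distinct modulo $\Lambda_Y$. The ring $\mathbb C\mathcal L$ is spanned over $\mathbb C[t,z^{\pm1}]$ by the functions $e^v$ with $v\in\Lambda_Y$. Expand the coefficients of a linear relation in this way, taking one $v$ from each class modulo constants. The exponents $u_i+v$ then have pairwise nonconstant differences, and Lemma 4.1 applies.

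Finally, (b) for $j$ implies (a) for $j+1$. Let $a\in A_{j+1}\cap\Lambda_Y$. By (4) we can write
$$a=a_0+\sum_{i\ge1}a_ie^{u_i},$$
with $a_i\in A_0$ and with the $u_i\in A_j$ in distinct nonzero classes modulo $\Lambda_C$. Since $Y\subseteq\mathcal L$, we have $a\in\mathbb C\mathcal L$. So (b) gives $a=a_0$, and $a\in A_0\cap\Lambda_Y=\Lambda_C$. This proves the claim.

We now define homomorphisms $\epsilon_j:A_j\to\mathbb R$, each extending the previous one, by
$$\epsilon_{j+1}\Big(\sum_ia_ie^{u_i}\Big)=\sum_i\epsilon_0(a_i)\,e^{\epsilon_j(u_i)}\qquad(a_i\in A_0,\ u_i\in A_j).$$
To check that this is well defined, suppose that $\sum_i a_ie^{u_i}=0$. By (4), merging summands whose exponents agree modulo $\Lambda_C$ does not change the right-hand side. After merging, all coefficients vanish by Claim 4.4(b), so the right-hand side is zero.

The map $\epsilon_{j+1}$ is a ring homomorphism because $\epsilon_0$ is one and $\epsilon_j$ is additive. It extends $\epsilon_j$: this is clear for $j=0$, and for $j\ge1$ the two maps agree on $ae^u$ with $u\in A_{j-1}$, by induction.

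The union $\epsilon$ of these maps is an $\mathbb R$-algebra homomorphism. It satisfies $\epsilon(e^u)=e^{\epsilon(u)}$ and $\epsilon(\psi_i)=\xi_i$. Induction on the construction of an exponential function $f$ gives $\epsilon(f\circ\psi)=f(\xi)$. In particular, $f\circ\psi=0$ implies $f(\xi)=0$. ∎

### 4.4 Proofs of the Main Results

*Proof of Theorem 2.2.* If $f$ is an exponential function, then $f\circ\tau$ is tame. By (3), $f$ vanishes on $\tau(\mathcal O_q)$ if and only if it vanishes on $\psi(P)$ for every retained scheme.

For part 1, compute for each scheme the ideal of relations among the components of $\psi$ in $\mathcal L$, and intersect these ideals. For part 2, take the union of the varieties given by Proposition 4.3. It is defined by the product, over the schemes, of the sums of squares of the output terms. ∎

*Proof of Theorem 1.1.* Apply Theorem 2.2 with $\tau$ the tuple of program variables. It remains to bound the depth. The members of $C$ are now affine functions of $t$, so linearly independent members have linearly independent differentials. They all factor through $\varphi:P\to\mathbb R^d$ by analytic maps. Hence $C$ has rank at most $d$, and step 3 is executed at most $d$ times. Each execution increases the depth by at most one. ∎

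*Proof of Theorem 1.2.* Let $\Pi$ be the finite set of primes that divide a numerator or denominator of a nonzero constant $c_i$ or a nonzero initial value of some $y_i$. We represent each multiplicative variable as
$$y_i=\varepsilon_i\prod_{p\in\Pi}p^{\,n_{i,p}},\qquad \varepsilon_i\in\{-1,0,1\},\quad n_{i,p}\in\mathbb Z.\tag{5}$$
Store the sign vector $\varepsilon$ in the location, and replace each monomial update by
$$\varepsilon_i\leftarrow\operatorname{sgn}(c_i)\prod_j\varepsilon_j^{a_{ij}},\qquad n_{i,p}\leftarrow v_p(c_i)+\sum_ja_{ij}\,n_{j,p}.$$
Here $v_p$ is the $p$-adic valuation, with the conventions $v_p(0)=0$ and $0^0=1$.

The result is an affine program, and (5) is preserved along every run. At location $(q,\varepsilon)$, the original variables are therefore admissible terms in the new ones. Apply Theorem 2.2 at each such location, and take the union over $\varepsilon$. The reachable states are rational, so the reduced Gröbner basis of the resulting ideal has rational coefficients. ∎

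## 5 Worked Examples

In each example one path scheme already determines the answer, so we do not run the construction of Section 3.

**Example 5.1.** In Figure 1, executing the two loops $t_1$ and $t_2$ times gives
$$\psi=(x,y,z)=\big(t_2,\ t_12^{t_2},\ 2^{t_1}\big).$$
Here $Y=\mathbb Z(t_1-1)+\mathbb Z(t_2-1)$, and the only base is $2$.

In the first round $C=\mathbb Z(t_2-1)$, and we add $2^{\pm(x-1)}$. In the second round $t_1-1=y2^{-x}-1$ becomes recoverable, and we add $2^{\pm(y2^{-x}-1)}$. Step 4 then finds $z=2^{y2^{-x}}$. All exit states satisfy this equation, so it defines the strongest exponential invariant.

Depth two is necessary. Suppose that $\sum_ip_ie^{q_i}$ vanishes on the exit states, where the $p_i,q_i$ are polynomials in $x,y,z$. If a difference $q_i-q_j$, composed with $\psi$, lies in $\Lambda_Y$, then $q_i-q_j\in\mathbb R+\mathbb Z\,x\log2$. So Lemma 4.1 splits the equation into polynomial relations among $x,y,z,2^{\pm x}$. These relations are trivial, because $t_2$, $t_12^{t_2}$, $2^{t_1}$ and $2^{t_2}$ are algebraically independent. Hence the function is identically zero. ◀

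**Example 5.2.** Consider the loop
$$(x,y,n)\leftarrow(3x-4y,\ 4x+3y,\ n+1)$$
started at $(1,0,0)$. The phase $(3+4\mathrm i)/5$ is not a root of unity, so it contributes a circle to the parameter space:
$$\psi(t,z)=(5^t\operatorname{Re}z,\ 5^t\operatorname{Im}z,\ t).$$
The algorithm adds $5^{\pm(n-1)}$ and returns $x^2+y^2=25^n$. By Lemma 3.1, no tame equation detects the link between the angle and the counter. ◀

**Example 5.3.** In Figure 2, take the conditional branch $t_1$ times and then skip it $t_2$ times. This gives
$$a=2^{t_1}-1,\qquad p=2^{t_1+t_2},\qquad y=3^p,\qquad z=3^a.$$
The group $Y$ is generated by $t_1-1$, $t_2-1$, $a-1$ and $p-4$, and the bases are $2$ and $3$. The algorithm finds $C=\mathbb Z(a-1)+\mathbb Z(p-4)$ and returns equations equivalent to $y=3^p\wedge z=3^a$.

These equations are inductive, so they define the strongest exponential invariant at the loop head. Lemma 4.2(1) also shows that there is no nonzero polynomial invariant. ◀

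## 6 Invariant Verification

*Proof of Proposition 2.3.* For part 1, substitute (5) into the given term. The result is an admissible term at each location $(q,\varepsilon)$ of an affine program. By (3), it holds there if and only if its normal form from Lemma 4.2 is zero for every retained scheme.

For part 2, the given function is tame, so (3) applies. Each $\varphi_S$ is definable in $\mathbb R_{\exp}$ with algebraic parameters. Hence the condition $f\circ\varphi_S=0$ is a computable sentence of $\mathbb R_{\exp}$. By Theorem 1.1, so is the statement that the strongest exponential invariant avoids a given semialgebraic set. Under Schanuel's conjecture such sentences are decidable [22].

For part 3, we use the standard encoding of Post's correspondence problem (compare [24]). Take an instance over the alphabet $\{1,2\}$, and read words as integers in base $3$. Appending a fixed word is an affine update. So an integer affine program can choose a nonempty sequence of pairs, compute the two concatenations, and store their difference in $x$. The instance has no solution if and only if $x\ne0$ in all final states.

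For an integer $x$, we have $x\ne0$ if and only if $(-1)^{2^{x^2}}=1$. We also have $x\neq 0$ if and only if $g(x^2-1)=0$, where $g(u)=e^{1/u}$ for $u<0$ and $g(u)=0$ for $u\ge0$. The function $g$ is $C^\infty$ and definable in $\mathbb R_{\exp}$. ∎

On integers, $(-1)^{2^{x^2}}$ agrees with the analytic function $\cos(\pi2^{x^2})$. So verification becomes undecidable if either half of tameness is dropped, whether definability or analyticity.

## 7 Further Discussion

**Complexity.** The number of schemes in Theorem 3.6 may grow exponentially, or faster, each time the rank drops. We do not know an elementary bound. The corresponding question for the Zariski closure of a matrix monoid is raised in [2].

**Richer Invariants.** Tame invariants can be strictly stronger than exponential ones. For the orbit $(2^n,3^{-n})$, the algorithm of Section 4 returns the whole plane. However, $u(t)=2^t-3^{-t}$ has an analytic definable inverse on $\mathbb R$, so there is a tame function $g$ with $g(u(t))=2^t+3^{-t}$. The orbit satisfies $x+y=g(x-y)$.

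Theorem 2.1 provides a test set for all such equations, but we do not know how to compute defining equations for the tame closure. Exponentiation $x^y$ with a variable positive base is also not covered, since it does not extend to an analytic function on the plane.

**Richer Programs.** In an affine-monomial program, neither group of variables reads the other. A natural next step is to allow updates $\boldsymbol x\leftarrow A\boldsymbol x+p(\boldsymbol y)$ with $p$ a polynomial map. These produce sums such as $\sum_{j<n}2^{2^j}$, which our parametrisations do not describe.

## A Extended Background

**(A1) Dimension in o-minimal structures** [13, Chapter 4]. A definable subset with empty interior in a definable manifold of dimension $n$ has dimension less than $n$. For a nonempty definable set $Z$ with Euclidean closure $\overline Z$, the *frontier inequality* states that $\dim(\overline Z\setminus Z)<\dim Z$.

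**(A2) Kronecker's theorem.** If $\omega_1,\dots,\omega_m\in\mathbb T$ are multiplicatively independent, then $\{(\omega_1^n,\dots,\omega_m^n):n\ge n_0\}$ is dense in $\mathbb T^m$ for every $n_0$.

**(A3) Multiplicative relations** [23]. The lattice of multiplicative relations among given nonzero algebraic numbers is computable. Hence one can compute the torsion subgroup of the group that they generate, and a basis when that group is torsion-free.

**(A4) Baker's theorem** [5, Theorem 2.1]. If positive real algebraic numbers are multiplicatively independent, then their real logarithms are linearly independent over $\overline{\mathbb Q}$.

**(A5) Borel's theorem** [8], [31, Theorem 1.51]. Let $g_1,\dots,g_n$ be entire functions of one variable such that $g_i-g_j$ is nonconstant for $i\ne j$. If $\sum_ip_ie^{g_i}=0$ with polynomials $p_i$, then all $p_i$ are zero.

**(A6) Gröbner bases** [9, 29]. Let $f_1,\dots,f_n$ be elements of a finitely presented commutative $\overline{\mathbb Q}$-algebra. The ideal of polynomial relations among the $f_i$ is computable, and so are intersections of polynomial ideals.

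To test membership in the subalgebra $\overline{\mathbb Q}[f_1,\dots,f_n]$, adjoin new variables $w_i$ and relations $w_i=f_i$, and compute a Gröbner basis for an order that eliminates the original variables. The normal form of an element $g$ depends linearly on $g$. It involves only the $w_i$ if and only if $g$ belongs to the subalgebra, and in that case it expresses $g$ as a polynomial in the $f_i$.
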